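\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CM}{\mathbb{M}^n_{\C}(c)}
\newcommand{\Chi}{\mathfrak{X}}
\newcommand{\spinc}{\mathrm{Spin^c}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
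\newcommand{\tn}{\widetilde{\nabla}}

\title{Real Hypersurfaces of Complex Space Forms and K\"ahlerian Killing Spin$^c$ Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The spaces $\C P^n$ and $\C H^n$ have $\spinc$ structures carrying K\"ahlerian Killing spinors. For $n=2$ and for $n\geq5$, the restriction of one such spinor characterizes isometric immersions of real hypersurfaces, with no Gauss, Codazzi or structure equation assumed. For $n=3,4$, two spinors suffice and one does not. When $n\geq3$, no condition on the auxiliary connection is needed. We determine exactly which algebraic types of spinors force the Gauss and Codazzi equations. For $n\neq3,4$, submanifolds of any codimension are also characterized by one spinor.
\end{abstract}

\section{Introduction}

A parallel spinor of $\R^3$ induces, on a surface with shape operator $E$, a solution of
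\begin{equation}\label{gk}
\nabla_X\varphi=-\tfrac12EX\bullet\varphi .
\end{equation}
Friedrich \cite{Fr} showed that, conversely, one non-trivial solution of \eqref{gk} forces the Gauss and Codazzi equations, and hence gives a local isometric immersion. This is special to surfaces. For hypersurfaces of $\R^4$, Morel \cite{Mo} assumes in addition that $E$ is a Codazzi tensor, while Lawn and Roth \cite{LR} use a second spinor. In higher dimensions, Bayard, Lawn and Roth \cite{BLR} work with a Clifford algebra valued field lying in the spin group. Recently, Forster and Lawn \cite{FL} proved that, in dimension at least $4$, the Euclidean Gauss and Codazzi equations hold once the number of independent solutions of \eqref{gk} exceeds half the rank of the spinor bundle, and that this bound is sharp.

Let $\CM$ be the complex space form of complex dimension $n$ and holomorphic sectional curvature $4c\neq0$. For $n=2$, Nakad and Roth \cite[Theorem 3]{NR12} characterized real hypersurfaces by the restriction of the parallel spinor of the canonical $\spinc$ structure, together with the curvature of the auxiliary bundle. Their theorem \emph{assumes the Gauss or the Codazzi equation}, and they show by an example that this assumption cannot be omitted. They later avoided it for products of two surfaces \cite{NR19}, by using parallel spinors of opposite chirality, and noted that complex space forms have no such pair. In \cite{NR17}, they used the K\"ahlerian Killing spinors of Hijazi, Montiel and Urbano \cite{HMU} for complex and Lagrangian surfaces of $\C P^2$.

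In this paper, we remove the Gauss--Codazzi assumption, for all $n\geq2$ and both signs of $c$, by replacing the parallel spinor with a K\"ahlerian Killing spinor (see Theorem \ref{main}). On the hypersurface, this spinor is a section of $\Sigma M\oplus\Sigma M$. For $n=2$, any non-trivial solution of degree $1$ will do, under a curvature condition on the auxiliary bundle like that of \cite{NR12}. For $n\geq5$, the only condition is an algebraic one at a single point. For $n=3,4$, we need the spinor of \cite{NR12} as well.

We then show that these hypotheses are optimal. A K\"ahlerian Killing spinor has an algebraic type, given by an exterior form on $\C^{n+1}$. We find all the types that force the Gauss and Codazzi equations, with or without a condition on the auxiliary bundle (see Theorem \ref{sharp}). We also prove that for $n=3,4$ no single K\"ahlerian Killing spinor suffices (see Theorem \ref{except}). Finally, we treat submanifolds of any codimension (see Theorem \ref{codim}). All our statements concern Killing type equations; we do not give a reformulation by a Dirac equation.

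Several ideas come from earlier work. Viewing Killing spinors as parallel objects in a larger bundle goes back to B\"ar \cite{Bar}, and our use of the Ricci identity follows Moroianu \cite{Moro}. Collecting the Gauss and Codazzi defects in one tensor, exploiting its curvature symmetries, and testing sharpness on Ricci-flat spaces are also the methods of \cite{FL} in the Euclidean case. Imaginary K\"ahlerian Killing spinors on spaces of non-constant holomorphic curvature were constructed by Ginoux and Semmelmann \cite{GS}.

\section{Preliminaries}

We fix our conventions for spinors and write the compatibility equations in a form suited to them. Throughout, $n\geq2$, $c\neq0$, and manifolds are connected.

\subsection{Hypersurface data and Spin$^c$ structures}

{\bf Spinors of a Hermitian space:} Let $(W,g,J)$ be a Hermitian vector space of complex dimension $n$. Put
$$\Theta(X,Y)=g(X,JY),\qquad h=g+i\Theta,$$
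so that $h$ is complex linear in its first argument. Let $\iota_X$ be the contraction with $h(\cdot,X)$. The spinor module is $\bigoplus_j\Sigma_j$, where $\Sigma_j=\Lambda^j_\C W$, with Clifford multiplication $X\cdot=X\wedge-\iota_X$. For $X^\pm=\frac12(X\mp iJX)$, we have $X^+\cdot=X\wedge$ and $X^-\cdot=-\iota_X$.

An element $A\in\so(W)$ acts on spinors by $\sigma(A)=\frac14\sum_ae_a\cdot Ae_a$, where $\{e_a\}$ is a real orthonormal basis. If $A$ commutes with $J$ and $S$ anticommutes with $J$, then
\begin{equation}\label{sigma}
\sigma(A)=A_*-\tfrac12\tr A,\qquad \sigma(S)=s\wedge-(s\wedge)^* .
\end{equation}
Here $A_*$ is the action by derivations, $\tr$ is the complex trace, and $S\mapsto s\in\Lambda^2_\C W$ is a real linear isomorphism. Explicitly,
\begin{equation}\label{Sye}
SY=h(y,Y)e-h(e,Y)y\quad\Longrightarrow\quad\sigma(S)=y\wedge e\wedge{}+\iota_y\iota_e .
\end{equation}

\noindent{\bf Hypersurface data:} By \emph{hypersurface data} we mean a Riemannian manifold $(M^{2n-1},g)$ with an almost contact metric structure $(\Chi,\xi,\eta)$ and a field $E$ of symmetric endomorphisms. On $W=TM\oplus\R\nu$, with $\nu$ unit and orthogonal to $TM$, define
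$$JX=\Chi X+\eta(X)\nu,\quad J\nu=-\xi,\qquad \tn_XY=\nabla_XY+g(EX,Y)\nu,\quad\tn_X\nu=-EX .$$
The connection $\tn$ is metric and $\tn_XY-\tn_YX=[X,Y]$. It splits uniquely as $\tn=\nabla^J+S$, where $\nabla^J$ is Hermitian and each $S_X\in\so(W)$ anticommutes with $J$. The condition $S=0$ is equivalent to the \emph{structure equations}
\begin{equation}\label{struct}
(\nabla_X\Chi)Y=\eta(Y)EX-g(EX,Y)\xi,\qquad\nabla_X\xi=\Chi EX .
\end{equation}

A $\spinc$ structure on $M$ is the same as one on $W$. Its spinor bundle is $\Sigma W=\Lambda_\C W\otimes\cL$ for a Hermitian line bundle $\cL$, and its auxiliary bundle is $L=\cL^2\otimes\det W$. We set $X\bullet=X\cdot\nu\cdot$. Then $\Sigma^+W$ is the spinor bundle $\Sigma M$, and multiplication by $\nu$ identifies $\Sigma^-W$ with it. Every $\spinc$ structure comes with a unitary connection on $L$, whose curvature we denote by $i\Omega$. Together with $\nabla^J$, it determines a connection on $\cL$, and on spinors
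\begin{equation}\label{gaussspin}
\tn_X=\nabla_X+\tfrac12EX\bullet{}=\nabla^J_X+\sigma(S_X).
\end{equation}

\subsection{Basic facts about $\CM$ and its real hypersurfaces}

Let $V=\C^{n+1}$ with a Hermitian form $h$ which is positive definite if $c>0$ and of signature $(n,1)$ if $c<0$. Then $\CM=\{p\in V:h(p,p)=1/c\}/\mathbb S^1$. Its curvature tensor is
$$\overline R(X,Y)Z=c\big(h(Z,Y)X-h(Z,X)Y+2i\Theta(X,Y)Z\big),$$
so that $\tr\overline R=2ic(n+1)\Theta$. The same formula defines $\overline R$ for any hypersurface data. For $X,Y\in TM$, we put
$$\cG(X,Y)=R^{\tn}(X,Y)-\overline R(X,Y)\in\so(W).$$
The tangential and normal parts of $\cG(X,Y)Z=0$, for $Z\in TM$, are the Gauss and Codazzi equations. Since $\tn$ is torsion-free, $\cG$ satisfies the first Bianchi identity on $TM$.

\begin{defn}[{\bf Compatibility equations}]
Hypersurface data satisfy the compatibility equations for $\CM$ if $S=0$ and $\cG=0$.
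\end{defn}

By the fundamental theorem (see \cite{PT}), if $M$ is simply connected these equations hold if and only if there is an isometric immersion into $\CM$ with unit normal $\nu$, shape operator $E$ and complex structure $J$ along $M$. We then say that the data are \emph{realized} in $\CM$.

For any data, let $\cT=\C p\oplus W$, where $\C p$ is a trivial line bundle orthogonal to $W$ and $h(p,p)=1/c$. The fibres of $\cT$ are isometric to $V$. Define a unitary connection on $\cT$ by
\begin{equation}\label{D}
D_Xp=X,\qquad D_XY=\nabla^J_XY-c\,h(Y,X)p\qquad(Y\in\Gamma(W)).
\end{equation}
Differentiating twice gives
\begin{equation}\label{Dp}
R^D(X,Y)p=2ic\,\Theta(X,Y)p+\nabla^J_XY-\nabla^J_YX-[X,Y].
\end{equation}
If $S=0$, the last three terms cancel, and the same computation on $W$ gives
\begin{equation}\label{RD}
R^D=2ic\,\Theta\,\Id+\cG,\qquad\text{where }\cG p:=0.
\end{equation}
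For realized data, let $\ell$ be the pull-back of the tautological line bundle. Since $T\CM=\mathrm{Hom}(\ell,\ell^\perp)$, the bundle $\cT\otimes\ell$ is the trivial bundle $M\times V$ with its flat connection.

\section{Isometric immersions into $\CM$ via spinors}

We associate a parallel exterior form with each K\"ahlerian Killing spinor. For suitable forms, its stabilizer is too small to contain the values of a non-zero tensor $\cG$.

\subsection{Special spinor fields on hypersurfaces}

\begin{defn}
Let $0\leq r\leq n+1$. A \emph{restricted K\"ahlerian Killing spinor of degree $r$} is a non-trivial section $\psi=\psi_{r-1}+\psi_r$ of $\Sigma_{r-1}W\oplus\Sigma_rW$ such that, for all $X\in TM$,
\begin{equation}\label{KK}
\left\{\begin{aligned}
\nabla_X\psi_{r-1}&=-\tfrac12EX\bullet\psi_{r-1}-c\,X^-\cdot\psi_r,\\
\nabla_X\psi_r&=-\tfrac12EX\bullet\psi_r-X^+\cdot\psi_{r-1}.
\end{aligned}\right.
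\end{equation}
We set $\omega=p\wedge\psi_{r-1}+\psi_r\in\Gamma(\Lambda^r\cT\otimes\cL)$ and $\Omega_r=2c(n+1-2r)\Theta$.
\end{defn}

For $c=1$, this is the restriction of the equation of \cite{HMU}. For $c=-1$, it becomes the imaginary K\"ahlerian Killing equation after multiplying $\psi_r$ by $i$. For $n=2$ and $r=0$, it is Equation \eqref{gk} with $\xi\bullet\varphi=-i\varphi$, and $\Omega_0=6c\,\Theta$ is the curvature prescribed in \cite{NR12}.

\begin{lem}\label{basic}
\begin{enumerate}
\item System \eqref{KK} holds if and only if $D\omega=0$ and $\sigma(S_X)\psi=0$ for all $X$. In that case $s_X\wedge\omega=0$, where $s_X$ corresponds to $S_X$ as in \eqref{sigma}.
\item If \eqref{KK} holds and $S=0$, then
\begin{equation}\label{integr}
\sigma(\cG(X,Y))\psi+\tfrac i2(\Omega-\Omega_r)(X,Y)\psi=0 .
\end{equation}
\item Realized data have a $\spinc$ structure with $\Omega=\Omega_r$ for which every element of $\Lambda^rV$ defines a solution of \eqref{KK}.
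\end{enumerate}
\end{lem}

\begin{proof}
Insert \eqref{gaussspin} in \eqref{KK}. The connection $\nabla^J$ preserves degrees, while the two terms of $\sigma(S_X)$ shift them by $\pm2$. So \eqref{KK} splits into two conditions. The first is that $s_X\wedge$ and its adjoint annihilate $\psi_{r-1}$ and $\psi_r$; as the four resulting degrees are distinct, this says $\sigma(S_X)\psi=0$. The second is the vanishing of
$$D_X\omega=p\wedge\big(\nabla^J_X\psi_{r-1}-c\,\iota_X\psi_r\big)+\big(\nabla^J_X\psi_r+X\wedge\psi_{r-1}\big).$$
This proves the first statement.

If $S=0$, the curvature $F$ of $\cL$ satisfies $i\Omega=2F+\tr\cG+2ic(n+1)\Theta$. By \eqref{RD} and \eqref{sigma}, the curvature of $\Lambda^r\cT\otimes\cL$ is therefore
$$\cG_*+2icr\,\Theta+F=\sigma(\cG)+\tfrac i2(\Omega-\Omega_r),$$
acting on the components $\psi_{r-1}$ and $\psi_r$. This gives \eqref{integr}.

For realized data, take $\cL=\ell^r$. Then $\Lambda^r\cT\otimes\cL=M\times\Lambda^rV$ is flat, so $\Omega=\Omega_r$, and the constant sections solve \eqref{KK}.
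\end{proof}

The third statement holds for both signs of $c$. In particular, $\C H^2$, which was set aside in \cite{NR17}, does carry such spinors for these $\spinc$ structures.

Since $\omega$ is parallel, it vanishes nowhere. Moreover, the $\mathrm U(V)$-orbit of the line $\C\omega(x)\subset\Lambda^r\cT_x\simeq\Lambda^rV$ does not depend on $x$. We call this orbit the \emph{type} of $\psi$.

\subsection{Regular types}

For a complex subspace $\Pi\subset V$, possibly degenerate, let $\fu(\Pi)=\{A\in\fu(V):AV\subset\Pi\}$, and let $\su(\Pi)$ be its trace-free part. These algebras vanish on $\Pi^\perp$. If $\Pi$ is positive definite of dimension $4$ and has a compatible quaternionic structure, we denote by $\fsp(\Pi)\subset\su(\Pi)$ the corresponding copy of $\fsp(2)$.

\begin{defn}
Let $0\neq\omega\in\Lambda^rV$. A complex $2$-plane $U\subset V$ is \emph{special} if it is positive definite and $\su(U)$ annihilates $\omega$. A line $\C u$ is \emph{special} if $u\wedge\omega=0$ or $\iota_u\omega=0$. The form $\omega$ is \emph{regular} if it has finitely many special planes, and \emph{strongly regular} if it also has finitely many special lines.

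A $2$-form is \emph{generic} if, in some $h$-orthonormal basis of $V$,
$$\omega=\sum_{j=1}^k\lambda_j\,e_{2j-1}\wedge e_{2j},\qquad k=\Big[\frac{n+1}2\Big],$$
with distinct positive numbers $\lambda_j$.
\end{defn}

\begin{lem}\label{examples}
If $n=2$, every non-zero $\omega\in\Lambda^1V$ is regular. If $n\geq3$, every generic $2$-form is strongly regular.
\end{lem}

\begin{proof}
In the first case, the only possible special plane is $\omega^\perp$. In the second, consider the complex linear operator
\begin{equation}\label{Q}
Qv=\iota_{(\iota_v\omega)}\omega,
\end{equation}
which is self-adjoint for any $2$-form. For generic $\omega$, its eigenspaces are the planes $V_j=\mathrm{span}(e_{2j-1},e_{2j})$, with eigenvalues $\pm\lambda_j^2$, and the line $\C e_{n+1}$ if $n$ is even. If $U$ is special, then $\su(U)$ commutes with $Q$. So $Q$ preserves $U$ and is scalar on it, and $U$ is one of the $V_j$. Since $k\geq2$, the only possible special line is $\C e_{n+1}$.
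\end{proof}

\begin{lem}\label{dich}
A form $\omega\neq0$ fails to be regular if and only if it is annihilated by some $\su(\Pi)$ with $\dim\Pi=3$, or by some $\fsp(\Pi)$.
\end{lem}

\begin{proof}
Each of these algebras contains $\su(U)$ for infinitely many positive planes $U$. Conversely, if $\omega$ is not regular, it has two special planes $U$ and $U'$ that are neither equal nor orthogonal. Then $\su(U')$ does not preserve $U$.

Let $\fg\subset\fu(V)$ be the annihilator of $\omega$. For $B\in\mathrm{Hom}_\C(U,U^\perp)$, write $\widehat B=B-B^*$, and let $\fm=\{B:\widehat B\in\fg\}$. The group $\mathrm{SU}(U)$ normalizes $\fg$. Conjugating by its element $-\Id_U$ shows that $\fg$ contains the off-diagonal parts of its elements, so $\fm\neq0$. Moreover, $\fm$ is stable under right multiplication by $\HH=\R\,\Id_U\oplus\su(U)$.

Suppose first that $\fm$ contains an element of rank one, with image $\C w$. Then it contains all maps $U\to\C w$. For $B=h(\cdot,u)w$ with $u\in U$ unit,
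$$[\widehat B,\widehat{iB}]=2i\big(h(\cdot,w)w-h(w,w)h(\cdot,u)u\big).$$
This element, the $\widehat B$ and $\su(U)$ span $\su(U\oplus\C w)$, whatever the value of $h(w,w)$, and we are done.

In general, take $0\neq B\in\fm$ and write $B^*B=\lambda\,\Id+iq_0$, with $\lambda\in\R$ and $q_0\in\su(U)$. For $q\in\su(U)$,
\begin{equation}\label{bracket}
[\widehat B,\widehat{Bq}]=2BqB^*-2\lambda q-i(q_0q+qq_0).
\end{equation}
If $q_0\neq0$, then $q_0^2=-\mu\,\Id$ with $\mu>0$, and \eqref{bracket} gives $A=Bq_0B^*+i\mu\,\Id_U\in\fg$. The bracket $[A,\widehat B]$ corresponds to $\lambda Bq_0-2i\mu B$, so $iB\in\fm$. Hence $\fm$ contains $B(\HH+i\HH)=B\,\mathrm{End}(U)$, and so contains an element of rank one.

Let now $q_0=0$. Since $h$ has index at most one, $\lambda\geq0$. If $\lambda=0$, the image of $B$ is totally null, so $B$ has rank one. If $\lambda>0$, then $B/\sqrt\lambda$ is an isometry of $U$ onto a plane orthogonal to $U$. By \eqref{bracket}, $\fg$ contains $\su(U)$, $\widehat{B\HH}$ and $B\,\su(U)B^*$, which span $\fsp(U\oplus BU)$.
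\end{proof}

We will use the following form of Simons' holonomy theorem \cite{Si}. Let $R\neq0$ be an algebraic curvature tensor on a Euclidean space, and suppose that the connected group generated by the $R(X,Y)$ acts irreducibly. Then either this group is transitive on the unit sphere, or $R$ is the curvature tensor of an irreducible symmetric space, and so has non-zero scalar curvature. We also use that the compact connected subgroups of $\mathrm U(k)$ transitive on the sphere are $\mathrm U(k)$, $\mathrm{SU}(k)$, $\mathrm{Sp}(k/2)$ and $\mathrm{Sp}(k/2)\mathrm U(1)$ (see \cite[Chapter 7]{Be}).

\begin{lem}\label{pointwise}
Assume that $S=0$ and that $\psi$ is a restricted K\"ahlerian Killing spinor. Let $x\in M$ be such that $W_x$ contains no special plane of $\omega(x)$. Assume moreover that $\Omega=\Omega_r$ at $x$, or that $W_x$ contains no special line. Then $\cG=0$ at $x$.
\end{lem}

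\begin{proof}
We work at $x$ and put $H=T_xM$. In the first case, let $\fk=\{A\in\fu(W):\sigma(A)\psi=0\}$. In the second, let $\fk=\{A\in\fu(W):\sigma(A)\psi\in\C\psi\}$. By \eqref{integr}, $\cG$ maps $\Lambda^2H$ into $\fk$. In the second case, we also have
\begin{equation}\label{impure}
Z\cdot\psi\neq0\qquad\text{for all }0\neq Z\in W\otimes_\R\C .
\end{equation}
Indeed, write $Z=u^++v^-$ with $u,v\in W$. If $Z\cdot\psi=0$, comparing degrees gives $u\wedge\omega=0$ and $\iota_v\omega=0$, so $u=v=0$.

\emph{Step 1: $\cG$ extends to a curvature tensor on $W$ with values in $\fk$.} Identify $\so(W)$ with $\Lambda^2_\R W$. An element of $\fu(W)$ orthogonal to $\Lambda^2H$ has the form $X\wedge\nu$, hence is a multiple of $\xi\wedge\nu$. Now $\sigma(\xi\wedge\nu)=\frac12\xi\cdot J\xi$ is invertible, and each of its eigenspinors is annihilated by $\xi^+$ or by $\xi^-$. So in both cases $\fk\cap(\Lambda^2H)^\perp=0$. Therefore the orthogonal projection $\pi$ onto $\fk$ maps $\Lambda^2H$ onto $\fk$.

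The Bianchi identity gives $\langle\cG a,b\rangle=\langle a,\cG b\rangle$ for $a,b\in\Lambda^2H$. If $\pi a=0$, it follows that $\cG a\in\fk\cap(\Lambda^2H)^\perp=0$. We can thus define $R:\Lambda^2_\R W\to\fk$ by $Ra'=\cG a$, where $a\in\Lambda^2H$ and $\pi a=\pi a'$. This map is symmetric and extends $\cG$. Its Bianchi sum is a $4$-form on $W$ which vanishes whenever three arguments lie in the hyperplane $H$. Hence it is zero, and $R$ is an algebraic curvature tensor.

\emph{Step 2: $R$ is Ricci-flat and annihilates $\psi$.} Write $\sigma(R(X,Y))\psi=i\beta(X,Y)\psi$, where $\beta$ is a real $2$-form on $W$, equal to zero in the first case. The Ricci identity $\sum_ae_a\cdot\sigma(R(e_a,X))=\frac12\Ric(X)\cdot$ gives
$$\Big(\tfrac12\Ric(X)-i\sum_a\beta(e_a,X)e_a\Big)\cdot\psi=0 .$$
Non-zero real vectors act invertibly, and in the second case we have \eqref{impure}. So $\Ric=0$ and $\beta=0$. The Lie algebra $\fh\subset\fu(W)$ generated by the $R(X,Y)$ thus annihilates $\psi$.

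\emph{Step 3: $R=0$.} Split $W$ orthogonally into real irreducible $\fh$-modules $W_j$. By pair symmetry, $R(X,Y)=0$ when $X$ and $Y$ lie in different summands. By the Bianchi identity, $R(X,Y)$ then vanishes on $W_j^\perp$ when $X,Y\in W_j$. So $R=\sum R_j$, where $R_j$ is a Ricci-flat curvature tensor on $W_j$ generating a subalgebra $\fh_j\subset\fh$ which vanishes on $W_j^\perp$.

Suppose that $R_j\neq0$. Then $W_j$ is spanned by $\fh_jW$, so it is a complex subspace. Its complex dimension is at least $2$, because $R_j$ is Ricci-flat. By Simons' theorem, the group generated by $\fh_j$ is transitive on the sphere of $W_j$. Each group in the list above contains $\mathrm{SU}(U)$ for some complex plane $U\subset W_j$. By \eqref{sigma}, this plane is special, which is a contradiction.
\end{proof}

\subsection{Spinorial characterization of hypersurfaces of $\CM$}

\begin{prop}\label{suff}
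Consider simply connected hypersurface data satisfying \eqref{struct} and carrying a restricted K\"ahlerian Killing spinor of degree $r$. Assume that its type is regular and $\Omega=\Omega_r$, or that its type is strongly regular. Then the data are realized in $\CM$.
\end{prop}

\begin{proof}
Parallel transport for $D$ preserves the line $\C\omega$. So the holonomy group permutes the finitely many special planes and, in the second case, the finitely many special lines. This group is connected, so these subspaces form finitely many parallel subbundles $U_j\subset\cT$.

Suppose that $p$ is orthogonal to $U_j$ on an open set. Differentiating $h(p,u)=0$ for a section $u$ of $U_j$ gives $h(X,u)=0$ for all $X\in TM$. Since $TM$ spans $W$ over $\C$, we get $u=0$, which is absurd. Hence, on a dense open set, no $U_j$ lies in $W=p^\perp$. By Lemma \ref{pointwise}, $\cG=0$ there, and so everywhere.
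\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n\geq2$ and $c\neq0$. Let $(M^{2n-1},g)$ be a simply connected Riemannian manifold with an almost contact metric structure $(\Chi,\xi,\eta)$ and a field $E$ of symmetric endomorphisms. The following statements are equivalent:
\begin{enumerate}
\item There is an isometric immersion of $(M,g)$ into $\CM$ with unit normal $\nu$ and shape operator $E$, along which the complex structure is $J=\Chi+\eta(\cdot)\nu$.
\item There is a $\spinc$ structure on $M$ with a restricted K\"ahlerian Killing spinor $\psi$ such that:
\begin{enumerate}
\item if $n=2$, then $\psi$ has degree $1$ and $\Omega=2c\,\Theta$;
\item if $n\geq5$, then $\psi$ has degree $2$ and $\omega$ is generic at one point;
\item if $n=3$ or $4$, then $\psi$ is as in (b), and some $\spinc$ structure on $M$ carries a restricted K\"ahlerian Killing spinor of degree $0$.
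\end{enumerate}
\end{enumerate}
In (b) and (c), the connections on the auxiliary bundles are arbitrary.
\end{thm}

\begin{proof}
The first statement implies the second by Lemma \ref{basic}(3). For the converse, Lemma \ref{examples} and Proposition \ref{suff} show that it is enough to prove $S=0$. We use the relation $s_X\wedge\omega=0$ of Lemma \ref{basic}(1).

In case (a), this relation gives $s_X=0$ wherever $\psi_0\neq0$. If $\psi_0$ vanished on an open set, then \eqref{KK} would give $\iota_X\psi_1=0$ there for all $X\in TM$. This would force $\omega=0$. So $S=0$ on a dense set, hence everywhere.

In case (b), $\omega$ is a symplectic form on a subspace of $\cT_x$ of dimension $2k\geq6$. By the linear Lefschetz theorem, $\omega\wedge$ is injective on the forms of degree at most $2$ of this subspace. It is therefore injective on $\Lambda^2\cT_x$, and $s_X=0$.

In case (c), the spinor of degree $0$ vanishes nowhere, so again $s_X=0$.
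\end{proof}

\begin{rem}
For $n=2$, put $\varphi=\psi_0$ and $\chi=\nu\cdot\psi_1$. Then statement 2 asks for a pair $(\varphi,\chi)\neq(0,0)$ of sections of $\Sigma M$ with $\xi\bullet\varphi=-i\varphi$ and
$$\left\{\begin{aligned}
\nabla_X\varphi&=-\tfrac12EX\bullet\varphi+\tfrac c2\big(X\bullet\chi+i\,\Chi X\bullet\chi-i\,\eta(X)\chi\big),\\
\nabla_X\chi&=\tfrac12EX\bullet\chi+X\bullet\varphi .
\end{aligned}\right.$$
The curvature condition reads $\Omega(e_1,\Chi e_1)=-2c$ for unit $e_1\perp\xi$, and $\Omega(\xi,\cdot)=0$. This replaces statement 2 of \cite[Theorem 3]{NR12}, and neither the Gauss nor the Codazzi equation is assumed.
\end{rem}

\section{Optimality of the characterization}

We now show that the hypotheses of Proposition \ref{suff} are necessary, and that the dimensions $n=3,4$ are true exceptions in Theorem \ref{main}.

\subsection{A construction of hypersurface data}

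Let $M^{2n-1}$ be a ball and $\cT'$ a Hermitian bundle over $M$ with fibre $V$ and unitary connection $D'$. Let $p$ be a section with $h(p,p)=1/c$, and put $W=p^\perp$. Write
$$D'_Xp=ia(X)p+\theta(X),\qquad a(X)\in\R,\quad\theta(X)\in W.$$

\begin{lem}\label{construct}
Assume that $\theta$ is injective. Let $S$ be a $1$-form with values in the skew-symmetric antilinear endomorphisms of $W$ such that
\begin{equation}\label{torsion}
R^{D'}(X,Y)p+S_X\theta(Y)-S_Y\theta(X)=0 .
\end{equation}
Then $M$ carries hypersurface data with $\cT=\cT'$, $D=D'-ia$ and the given $S$. If $S=0$, then $\cG=R^{D'}$.

Let moreover $\cL'$ be a line bundle with a unitary connection. A non-zero parallel section $p\wedge\psi_{r-1}+\psi_r$ of $\Lambda^r\cT'\otimes\cL'$ with $\sigma(S)\psi=0$ defines a restricted K\"ahlerian Killing spinor. If $\cL'$ and $\det\cT'$ are flat, then $\Omega=\Omega_r$.
\end{lem}

\begin{proof}
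Identify $TM$ with the hyperplane $\theta(TM)\subset W$ and choose a unit normal $\nu$. This defines $g$ and $(\Chi,\xi,\eta)$. The connection $D=D'-ia$ has the form \eqref{D} for a Hermitian connection $\nabla^J$ on $W$. By \eqref{Dp}, the $W$-component of \eqref{torsion} says that the metric connection $\tn=\nabla^J+S$ is torsion-free. So its tangential part is the Levi-Civita connection, and its normal part is given by a symmetric $E$. The $p$-component of \eqref{torsion} gives $da=-2c\,\Theta$. If $S=0$, then \eqref{RD} gives $\cG=R^{D'}$.

Let $\cL$ be $\cL'$ with $ira$ added to its connection. The given section is then $D$-parallel in $\Lambda^r\cT\otimes\cL$, and Lemma \ref{basic}(1) applies. If $\cL'$ and $\det\cT'$ are flat, the curvature of $\cL^2\otimes\det W$ is $i(2r-n-1)\,da=i\Omega_r$.
\end{proof}

\subsection{The types that force the Gauss and Codazzi equations}

\begin{thm}\label{sharp}
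Let $0\neq\omega\in\Lambda^rV$. Consider all simply connected hypersurface data that satisfy \eqref{struct} and carry a restricted K\"ahlerian Killing spinor of type $\omega$.
\begin{enumerate}
\item All those with $\Omega=\Omega_r$ are realized in $\CM$ if and only if $\omega$ is regular, that is, if and only if $\omega$ is annihilated by no $\su(\Pi)$ with $\dim\Pi=3$ and by no $\fsp(\Pi)$.
\item All of them are realized in $\CM$ if and only if $\omega$ is strongly regular.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{suff}. If $\omega$ is not regular, it is annihilated by $\fh=\su(\Pi)$ with $\dim\Pi=3$, or by $\fh=\fsp(\Pi)$, by Lemma \ref{dich}. If $\omega$ has infinitely many special lines, there is a plane $\Pi$ all of whose vectors satisfy $\iota_u\omega=0$, or all of whose vectors satisfy $u\wedge\omega=0$. In this case we put $\fh=\fu(\Pi)$. An element $A\in\fh$ acts as a sum of operators $u\wedge\iota_v$ with $u,v\in\Pi$. Hence $A_*\omega=0$ for the first kind of plane, and $A_*\omega=(\tr A)\omega$ for the second.

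For each $\fh$, we construct a simply connected, non-flat, pseudo-K\"ahler manifold $N$ with tangent spaces isometric to $V$, holonomy algebra in $\fh$, and a vector field $P$ with $\nabla P=\Id$.

For $\fh=\fsp(\Pi)$, take the product of the flat space $\Pi^\perp$ with the hyperk\"ahler cone over a non-round $3$-Sasakian $7$-manifold, such as $\mathrm{SU}(3)/\mathrm U(1)$ (see \cite{BG}).

In the other cases, let $\dim\Pi=k+1$ with $k=1$ or $2$, and let $\kappa(x)$ be a K\"ahler potential on a ball of $\C^k$. We use local potentials $K$ that satisfy $PK=K$ for a holomorphic Euler field $P$. This identity implies $\nabla P=\Id$ and $h(P,P)=K$.

\emph{If $\Pi$ is non-degenerate,} put $\varepsilon=1$ if it is positive and $\varepsilon=-1$ otherwise. Take
$$K=\varepsilon|z|^2e^{\varepsilon\kappa(x)},\qquad P=z\partial_z,\qquad z\neq0.$$
This metric has the signature of $\Pi$. It is flat only if $\kappa$ has constant holomorphic sectional curvature. For $k=1$, choose $\kappa$ of non-constant curvature. For $k=2$, choose $\kappa=\frac23\varepsilon\sum_{j=1}^2\log(1+\varepsilon|x_j|^2)$. Then the determinant of the metric is a constant multiple of $|z|^4e^{3\varepsilon\kappa}\det(\kappa_{i\bar j})$, hence of $|z|^4$, so the metric is Ricci-flat. Let $N$ be the product with $\Pi^\perp$.

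\emph{If $\Pi$ is degenerate,} with kernel $\C e$, choose a non-degenerate subspace $\Pi'\supset\Pi$ of dimension $k+2$. Take
$$K=z\bar w+w\bar z+|z|^2\kappa(x),\qquad P=z\partial_z+w\partial_w,\qquad z\neq0.$$
This metric has the signature $(k+1,1)$ of $\Pi'$, and determinant $-|z|^{2k}\det(\kappa_{i\bar j})$. Its coefficients do not depend on $w$, so the null field $\partial_w$ is parallel. The holonomy algebra thus lies in the annihilator of $e$ in $\fu(\Pi')$, which is $\fu(\Pi)$. Modulo $\partial_w$, the derivatives $\nabla_{\partial_{x_i}}\partial_{x_j}$ are those of $\kappa$, so the metric is non-flat wherever $\kappa$ is. Choose $\kappa$ non-flat, and Ricci-flat if $k=2$ (for instance, a piece of the Eguchi--Hanson metric). Let $N$ be the product with $\Pi'^\perp$.

In each product, we add the position vector of the flat factor to $P$. By scaling, or by moving $w$ or the flat coordinate, we find a point where $h(P,P)=1/c$ and $R^N\neq0$. Since $\nabla P=\Id$, the tensor $R^N$ vanishes as soon as one argument is $P$ or $JP$. So $R^N(X,Y)\neq0$ for some $X,Y\in P^\perp$.

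Let $M\subset\{h(P,P)=1/c\}$ be a small ball of dimension $2n-1$ through this point, tangent there to a real hyperplane of $P^\perp$ containing $X$ and $Y$. Apply Lemma \ref{construct} to $TN|_M$, with $p=P$ and $S=0$. We obtain data satisfying \eqref{struct} with $\cG\neq0$. By the holonomy principle, $\omega$ extends to a parallel section of $\Lambda^r\cT'\otimes\cL'$, where $\cL'$ is trivial or equal to $(\det\cT')^{-1}$. If $\omega$ is not regular, then $\cL'$ is trivial and $N$ is Ricci-flat, so $\Omega=\Omega_r$.
\end{proof}

\begin{rem}\label{remdeg}
Forms of degree $0$ or $n+1$ are never regular. This explains why the parallel spinor of \cite{NR12} needs an extra assumption, and shows that it needs one in every dimension. If $n\geq3$, forms of degree $1$ are not regular either, since we can take $\Pi\subset\omega^\perp$; by Hodge duality, the same holds in degree $n$. If $n=2$, no form is strongly regular, so the condition on $\Omega$ in Theorem \ref{main}(a) cannot be omitted.
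\end{rem}

\subsection{The dimensions $n=3$ and $n=4$}

\begin{thm}\label{except}
Let $n=3$ or $4$. For every $r$ and every non-zero $\omega\in\Lambda^rV$, there are simply connected hypersurface data which carry a restricted K\"ahlerian Killing spinor of type $\omega$, with $\Omega=\Omega_r$, and which are not realized in $\CM$.
\end{thm}

\begin{proof}
By Theorem \ref{sharp} and Remark \ref{remdeg}, only the case $r=2$ and the case $n=4$, $r=3$ remain. Let first $r=2$. We claim that
\begin{equation}\label{normal}
\omega=\lambda\,v\wedge e+\mu\,u_1\wedge u_2,\qquad\lambda,\mu\in\C,
\end{equation}
where $h(e,e)=1$, $0\neq v\perp e$, and $u_1,u_2$ are independent and orthogonal to $e$ and $v$.

A self-adjoint operator for a Hermitian form of index at most one is the orthogonal sum of a block of dimension at most $3$ and an operator on a positive definite space (see \cite[Chapter 5]{GLR}). So the operator $Q$ of \eqref{Q} has an eigenvector $e$ with $h(e,e)=1$. Put $v_0=-\iota_e\omega$ and $\omega=v_0\wedge e+\omega'$. Then $\iota_e\omega'=0$, and $Qe\in\C e$ gives $\iota_{v_0}\omega'=0$. There are three cases.
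\begin{itemize}
\item If $v_0\neq0$, then $\omega'$ lives on $\{e,v_0\}^\perp$, which has dimension $2$ or $3$. So it is decomposable, and we take $v=v_0$.
\item If $v_0=0$ and $\omega$ is decomposable, we take $\lambda=0$ and any $v\neq0$ in $e^\perp$ orthogonal to the plane of $\omega$.
\item Otherwise $n=4$ and $\omega$ is symplectic on the $Q$-invariant space $e^\perp$. We start again with an eigenvector in $e^\perp$, which leads to the first case.
\end{itemize}
This proves the claim.

Let $N$ be a small ball in the complex hyperplane of $\CM$ defined by $e^\perp$. Choose a lift $p:N\to e^\perp$ with $h(p,p)=1/c$. We take $N$ so that $h(p,v)$, $h(u_1,p)$ and $h(u_2,p)$ do not vanish. Define
$$f=\frac{h(u_1,p)}{h(u_2,p)},\qquad\Xi=f\,h(\cdot,v)e-\bar f\,h(\cdot,e)v\in\su(V).$$
By \eqref{normal}, $\Xi_*\omega=0$. On $M=N\times\R$, take the trivial bundle with fibre $V$ and the connection $D'=d+\Xi\,dt$. The constant section $\omega$ is parallel, and the determinant bundle is flat. The map $\theta$ sends $TN$ isomorphically onto $\{p,e\}^\perp$, and $\theta(\partial_t)=f\,h(p,v)e$. So $\theta$ is injective. Moreover,
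$$R^{D'}p=h(p,v)\,(df\wedge dt)\,e .$$
For $Y\in TN$, differentiating $f$ gives $h(p,v)\,df(Y)=h(y,\theta(Y))$, where
$$y=\frac{h(p,v)}{h(u_2,p)^2}\big(h(u_2,p)u_1-h(u_1,p)u_2\big)$$
is non-zero and orthogonal to $p$ and $e$. Let $S=S_0\,dt$, where $S_0Z=h(y,Z)e-h(e,Z)y$. Then \eqref{torsion} holds. Indeed, all its terms vanish on $TN\times TN$, and on $(\partial_t,Y)$ it reads
$$-h(p,v)\,df(Y)\,e+h(y,\theta(Y))\,e=0.$$
Since $y\in\mathrm{span}(u_1,u_2)$, Equation \eqref{normal} gives $y\wedge e\wedge\omega=0$ and $\iota_y\iota_e\omega=0$. By \eqref{Sye}, $\sigma(S)\psi=0$. Lemma \ref{construct} now provides the spinor, with $\Omega=\Omega_2$. The data are not realized, because $S\neq0$.

Finally, let $n=4$ and $r=3$. The antilinear Hodge star $\Lambda^3V\to\Lambda^2V$ commutes with $\su(V)$ and exchanges $u\wedge$ and $\iota_u$ up to sign. Apply the construction to $*\omega$. Then $\Xi_*$, $y\wedge e\wedge$ and $\iota_y\iota_e$ also annihilate $\omega$, and we conclude as before.
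\end{proof}

\section{Submanifolds of any codimension}

Let $(M^m,g)$ be simply connected, and let $\mathcal N$ be a Riemannian vector bundle of rank $2n-m$ with a metric connection. Let $B:TM\times TM\to\mathcal N$ be symmetric, and let $J$ be an orthogonal complex structure on $W=TM\oplus\mathcal N$. The Gauss and Weingarten formulas define a metric, torsion-free connection $\tn$ on $W$. We define $S$, $\cG$ and $D$ as before. Again, the data are realized by an isometric immersion into $\CM$ if and only if $S=0$ and $\cG=0$ \cite{PT}. For a $\spinc$ structure on $W$, System \eqref{KK} becomes
\begin{equation}\label{KK2}
\tn_X\psi_{r-1}=-c\,X^-\cdot\psi_r,\qquad\tn_X\psi_r=-X^+\cdot\psi_{r-1},
\end{equation}
and Lemma \ref{basic} holds with the same proof. We say that $\psi$ is \emph{free} at $x$ if no non-zero $A\in\so(W_x)$ satisfies $\sigma(A)\psi(x)=0$.

\begin{thm}\label{codim}
Let $n=2$ or $n\geq5$. The following statements are equivalent:
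\begin{enumerate}
\item There is an isometric immersion of $M$ into $\CM$ with normal bundle $\mathcal N$ (with its connection), second fundamental form $B$ and complex structure $J$.
\item There is a $\spinc$ structure on $W$ with $\Omega=2c(n-3)\Theta$, carrying a solution of \eqref{KK2} of degree $2$ which is free on a dense subset of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume the second statement. Lemma \ref{basic}(1) gives $S=0$, and then \eqref{integr} gives $\cG=0$, first on a dense set and then everywhere.

Conversely, let $M$ be immersed. Take the solution given by Lemma \ref{basic}(3) for a generic $\omega\in\Lambda^2V$. We show that it is free at every point $[p]$ such that $p$ has a non-zero component in each eigenspace of $Q$.

Let $A+S_0\in\so(W)$ annihilate $\psi$, where $A$ commutes and $S_0$ anticommutes with $J$. Comparing degrees, $\sigma(A)\psi=\sigma(S_0)\psi=0$. If $n\geq5$, then $S_0=0$ as in the proof of Theorem \ref{main}. If $n=2$, then $\psi_2\neq0$ because $p\wedge\omega\neq0$, and $(s_0\wedge)^*\psi_2=0$ gives $S_0=0$.

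Extend $A$ to $V$ by $Ap=0$. By \eqref{sigma}, $A_*\omega=\frac12(\tr A)\,\omega$. As $\tr A$ is imaginary, $A$ commutes with $Q$. So it preserves the eigenspaces of $Q$ and annihilates each component of $p$. In particular, it vanishes on $\ker Q$. Its trace on each of the $k$ planes $V_j$ is $\frac12\tr A$, so $\tr A=\frac k2\tr A$. Since $n\neq3,4$, we have $k\neq2$, and all these traces vanish. The component of $p$ in $V_j$ is not null: either $V_j$ is positive, or that component is timelike. A trace-free element of $\fu(V_j)$ annihilating a non-null vector is zero. Hence $A=0$.

It remains to choose $\omega$. Fix a countable dense subset of $M$. For each of its points, the elements $\gamma\in\mathrm U(V)$ for which $\gamma\omega$ violates the condition on the components form a proper real analytic subset. Any $\gamma$ outside this countable union gives the required spinor.
\end{proof}

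\begin{rem}
For $n=2$, being free means that both half-spinors are non-zero, a condition already used in \cite{NR17}. Theorem \ref{codim} then covers all surfaces of $\C P^2$ and $\C H^2$, and not only the complex and Lagrangian ones.
\end{rem}

\end{document}
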